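\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ku}{\mathbf{k}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bq}{\mathfrak{q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\nq}{\mathfrak{n}_{\bq}}
\newcommand{\az}{\mathfrak{Z}_{\bq}}
\newcommand{\fO}{\mathfrak{O}_{\bq}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dpn}{\widetilde{\mathcal{B}}_{\bq}}
\newcommand{\qt}{\widetilde{q}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ub}{\underline{\beta}}
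\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\vx}[1]{{\overset{#1}{\circ}}}
\newcommand{\ed}[1]{\,{\overset{#1}{\rule[.5ex]{2.1em}{.4pt}}}\,}

\begin{document}

\title[Lie algebras of Nichols algebras via Hilbert series]
{The Lie algebra of a Nichols algebra of diagonal type, via Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nq$ be the nilpotent Lie algebra attached by Andruskiewitsch, Angiono and Rossi Bertone to a finite-dimensional Nichols algebra with diagonal braiding $\bq$. They showed that $\nq$ is the positive part of a semisimple Lie algebra; in rank 2 they did so by computing coproducts case by case. We give a short proof that computes no structure constant of $\nq$ and is the same in every rank. The vanishing of a bracket would produce a pre-Nichols algebra whose Hilbert series is excluded by a Vandermonde determinant.
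\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
We work over an algebraically closed field $\ku$ of characteristic $0$. Fix $\theta\in\N$ and put $\I=\{1,\dots,\theta\}$. A matrix $\bq=(q_{ij})\in(\ku^\times)^{\I\times\I}$ defines a braiding $x_i\ot x_j\mapsto q_{ij}\,x_j\ot x_i$ on a vector space $V$ with basis $(x_i)_{i\in\I}$. Throughout, the Nichols algebra $\cB_\bq$ of $V$ has finite dimension and the generalized Dynkin diagram of $\bq$ is connected. These diagrams were classified by Heckenberger \cite{H2}.

The algebra $\cB_\bq$ is a quotient of Angiono's distinguished pre-Nichols algebra $\dpn$ \cite{An}. Let $\fO$ be the set of positive Cartan roots, $x_\beta$ the root vector of degree $\beta$, and $N_\beta=\ord q_{\beta\beta}$; see Section \ref{sec:prelim}. The powers $x_\beta^{N_\beta}$, $\beta\in\fO$, generate a braided Hopf subalgebra $Z_\bq$ of $\dpn$. As in \cite{AAR1}, we assume that
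\begin{align}\label{eq:cond}
q_{\alpha\beta}^{N_\beta}&=1 & &\text{for all }\alpha,\beta\in\fO.
\end{align}
Then the graded dual $\az$ of $Z_\bq$ is an ordinary Hopf algebra. Our subject is the Lie algebra $\nq$ of its primitive elements.

\subsection{}
Write $\ub=N_\beta\beta$ for a root $\beta$, and set
\[
\Phi^\bq_+=\{\ub:\beta\in\fO\},\qquad \Phi^\bq=\Phi^\bq_+\cup-\Phi^\bq_+.
\]
We count $\emptyset$ as a root system, with Lie algebra $0$.

\begin{theorem}\label{th:main}
\emph{(a)} $\Phi^\bq$ is a reduced root system, and $\nq$ is isomorphic to the positive part $\g^+$ of the corresponding semisimple Lie algebra $\g$.

\emph{(b)} If $\theta=2$, then the type of $\g$ is the one shown in Table \ref{tab:main}.
\end{theorem}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|l|l|c}
Row & Generalized Dynkin diagrams & Parameters & $\g$\\
\hline\hline
1 & $\vx{q}\ed{q^{-1}}\vx{q}$ & $q\ne1$ & $A_2$\\ \hline
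2 & $\vx{q}\ed{q^{-1}}\vx{-1}\ed{q}\vx{-1}\ed{q^{-1}}\vx{q}$ & $q\ne\pm1$ & $A_1$\\ \hline
3 & $\vx{q}\ed{q^{-2}}\vx{q^2}$ & $q\ne\pm1$ & $B_2$\\ \hline
4 & $\vx{q}\ed{q^{-2}}\vx{-1}\ed{q^2}\vx{-q^{-1}}$ & $q\notin\G_4$ & $A_1\oplus A_1$\\ \hline
5 & $\vx{q}\ed{q^{-1}}\vx{\zeta}\ed{\zeta^{-1}q}\vx{\zeta q^{-1}}$ & $\zeta\in\G_3'$, $q\notin\G_3$ & $A_1\oplus A_1$\\ \hline
6 & $\vx{\zeta}\ed{-\zeta}\vx{-1}\ed{-\zeta^{-1}}\vx{\zeta^{-1}}$ & $\zeta\in\G_3'$ & $0$\\ \hline
7 & $\vx{-\zeta^3}\ed{\zeta}\vx{-1}\ed{\zeta^{-1}}\vx{-\zeta^{-2}}\ed{-\zeta^3}\vx{-\zeta^2}\ed{-\zeta}\vx{-1}\ed{-\zeta^{-1}}\vx{-\zeta^3}$ & $\zeta\in\G_{12}'$ & $0$\\ \hline
8 & $\vx{-\zeta^{-1}}\ed{-\zeta^3}\vx{-1}\ed{\zeta^3}\vx{-\zeta^2}\ed{\zeta}\vx{-\zeta^2}\ed{\zeta^3}\vx{-1}\ed{-\zeta^3}\vx{-\zeta^{-1}}$ & $\zeta\in\G_{12}'$ & $A_1$\\ \hline
9 & $\vx{-\zeta}\ed{\zeta^{-2}}\vx{\zeta^3}\ed{\zeta^{-1}}\vx{-1}\ed{\zeta}\vx{-\zeta^2}$ & $\zeta\in\G_9'$ & $A_1\oplus A_1$\\ \hline
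10 & $\vx{q}\ed{q^{-3}}\vx{q^3}$ & $q\notin\G_2\cup\G_3$ & $G_2$\\ \hline
11 & $\vx{\zeta^{-1}}\ed{\zeta}\vx{\zeta^2}\ed{-\zeta^{-1}}\vx{-1}\ed{-\zeta}\vx{\zeta}$ & $\zeta\in\G_8'$ & $A_1\oplus A_1$\\ \hline
12 & $\vx{\zeta^{-1}}\ed{\zeta}\vx{\zeta^6}\ed{-\zeta^{-1}}\vx{-\zeta^{-4}}\ed{\zeta^5}\vx{-1}\ed{\zeta^{-5}}\vx{\zeta}$ & $\zeta\in\G_{24}'$ & $A_1\oplus A_1$\\ \hline
13 & $\vx{\zeta}\ed{\zeta^2}\vx{-1}\ed{\zeta^{-2}}\vx{-\zeta^{-2}}$ & $\zeta\in\G_5'$ & $B_2$\\ \hline
14 & $\vx{\zeta}\ed{\zeta^{-3}}\vx{-1}\ed{\zeta^3}\vx{-\zeta^{-2}}\ed{-\zeta^3}\vx{-1}\ed{-\zeta^{-3}}\vx{-\zeta}$ & $\zeta\in\G_{20}'$ & $A_1\oplus A_1$\\ \hline
15 & $\vx{-\zeta}\ed{-\zeta^{-3}}\vx{\zeta^5}\ed{-\zeta^{-2}}\vx{-1}\ed{-\zeta^2}\vx{\zeta^3}\ed{-\zeta^4}\vx{-\zeta^{-4}}$ & $\zeta\in\G_{15}'$ & $A_1\oplus A_1$\\ \hline
16 & $\vx{-\zeta^{-2}}\ed{-\zeta^3}\vx{-1}\ed{-\zeta^{-3}}\vx{-\zeta}$ & $\zeta\in\G_7'$ & $G_2$\\ \hline
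\end{tabular}
\medskip
\caption{Heckenberger's list in rank 2, numbered as in \cite{AAR1}. Each edge of a chain, with its two endpoints in either order, is one diagram of the row. Here $q$ is a root of unity, $\G_N$ is the group of $N$-th roots of unity, and $\G_N'$ is the set of primitive ones.}
\label{tab:main}
\end{table}

For $\theta=2$ this is the main theorem of Andruskiewitsch, Angiono and Rossi Bertone \cite{AAR1}. Building on it, they treated arbitrary $\theta$ in \cite{AAR2}, with the help of Lusztig isomorphisms and of parabolic subalgebras of smaller rank. In Cartan type the statement goes back to Lusztig's quantum Frobenius map \cite{L1}; see also \cite{Le}. It is used in \cite{AAY,AC,AV}.

\subsection{}
Our contribution is the proof. The Lie algebra $\nq$ has a basis $(\xi_\gamma)_{\gamma\in\Phi^\bq_+}$, and the difficulty is to see that enough brackets are nonzero. In \cite{AAR1} this is done by expanding coproducts of the elements $x_\beta^{N_\beta}$. In Row 16 these are fourteenth powers, and the coefficients reach eight digits.

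We argue instead as follows. If a bracket vanished, then $\nq$ would have a subalgebra that is too small, and this subalgebra would define a quotient of $\dpn$ with known Hilbert series. From that point on only the Hilbert series matters. It is easy to follow under reflections, and once the relevant root is simple it contradicts the elementary Lemma \ref{lem:key}.

Besides the basic properties of the Weyl groupoid, we quote two results on Nichols algebras: Angiono's description of $Z_\bq$, on which the definition of $\nq$ rests, and the general reflection of pre-Nichols algebras of Heckenberger and Schneider. No result of \cite{AAR1,AAR2} is assumed. The classification enters only in (b), to name the root system.

Several ingredients have earlier sources. That $\Phi^\bq$ is a root system is \cite[Theorem 3.7]{AAR2}, and the criterion \eqref{eq:cartan} is from the same paper; we include the short proofs. The last step, by Serre relations and a dimension count, is that of \cite{AAR1}. Angiono and Campagnolo \cite{AC} use Theorem \ref{th:main} to classify the graded pre-Nichols quotients of $\dpn$ and to find their Hilbert series; we use these quotients in the opposite direction. The behaviour of supports under iterated reflections is studied in \cite{W}.

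\subsection{}
Section \ref{sec:prelim} fixes notation and states the quoted results. The restriction on Hilbert series is obtained in Section \ref{sec:hilbert}, and the theorem is deduced from it in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Roots and reflections}
Let $(\alpha_i)_{i\in\I}$ be the standard basis of $\Z^\theta$. \emph{Graded} means $\Z^\theta$-graded, with $\deg x_i=\alpha_i$, and $\cH_M=\sum_\gamma(\dim M_\gamma)\,t^\gamma$ is the Hilbert series of $M$. Extend $\bq$ to a bicharacter $(\alpha,\beta)\mapsto q_{\alpha\beta}$ of $\Z^\theta$, and put $\qt_{\alpha\beta}=q_{\alpha\beta}q_{\beta\alpha}$ and $N_i=N_{\alpha_i}$. The diagram of $\bq$ records the scalars $q_{ii}$ and $\qt_{ij}$, or equivalently the function $\gamma\mapsto q_{\gamma\gamma}$. Set $c_{ii}=2$ and
\begin{align}\label{eq:cij}
c_{ij}&=-\min\{n\in\N_0: n=N_i-1\text{ or }q_{ii}^n\qt_{ij}=1\}, & j&\ne i.
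\end{align}
Let $h_i$ be the linear form on $\R^\theta$ with $h_i(\alpha_j)=c_{ij}$, and let $s_i(\gamma)=\gamma-h_i(\gamma)\alpha_i$. The matrix $\rho_i(\bq)$ is obtained by transporting the bicharacter along the involution $s_i$. In a sequence of reflections, each one is taken with respect to the matrix produced by the preceding ones.

Let $\Delta^\bq_+\subset\N_0^\theta$ be the finite set of positive roots of $\cB_\bq$ and $\Delta^\bq=\Delta_+^\bq\cup-\Delta_+^\bq$. The following facts are standard; see \cite{H1,HS2} and \cite[Proposition 2.12]{CH}.
\begin{itemize}
\item[(R1)] $2\le N_\beta<\infty$ for every root $\beta$, and $\cH_{\cB_\bq}=\prod_{\beta\in\Delta_+^\bq}(1-t^{\ub})/(1-t^\beta)$.
\item[(R2)] For $j\neq i$, $(\ad_cx_i)^ax_j=0$ in $\cB_\bq$ if and only if $a>-c_{ij}$.
\item[(R3)] $\dim\cB_{\rho_i(\bq)}<\infty$, and $s_i$ maps $\Delta^\bq_+\setminus\{\alpha_i\}$ onto $\Delta_+^{\rho_i(\bq)}\setminus\{\alpha_i\}$.
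\item[(R4)] Every root is sent to some $\alpha_i$ by a sequence of reflections.
\end{itemize}
By (R3) and (R4), distinct positive roots are not proportional, and $\Delta^\bq$ depends only on the diagram of $\bq$.

\subsection{Cartan roots}
A vertex $i$ is \emph{Cartan} if $\qt_{ij}=q_{ii}^{c_{ij}}$ for all $j$. By \eqref{eq:cij}, this happens exactly when every $\qt_{ij}$ is a power of $q_{ii}$. A root $\beta$ is \emph{Cartan} if a sequence of reflections sends it to $\alpha_i$, with $i$ a Cartan vertex of the resulting matrix. This is equivalent to
\begin{align}\label{eq:cartan}
\qt_{\beta\gamma}\text{ is a power of }q_{\beta\beta}\quad\text{for all }\gamma\in\Z^\theta.
\end{align}
Indeed, \eqref{eq:cartan} is invariant under reflections, and for $\beta=\alpha_i$ it says that $i$ is Cartan; now use (R4). It follows that $s_i(\Phi^\bq)=\Phi^{\rho_i(\bq)}$ for all $i$, and that $\Phi^\bq$ depends only on the diagram.

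\begin{lemma}\label{lem:roots}
$\Phi^\bq$ is a reduced root system in its real span. If $i$ is a Cartan vertex, then the reflection of $\Phi^\bq$ in $\ua_i=N_i\alpha_i$ is the restriction of $s_i$.
\end{lemma}

\begin{proof}
Let $i$ be a Cartan vertex, $\gamma\in\Z^\theta$ and $k=h_i(\gamma)$. Then $\qt_{\alpha_i\gamma}=q_{ii}^k$, whence
\[
q_{s_i(\gamma)s_i(\gamma)}=q_{\gamma\gamma}\,\qt_{\alpha_i\gamma}^{\,-k}\,q_{ii}^{k^2}=q_{\gamma\gamma}.
\]
So $\rho_i(\bq)$ and $\bq$ have the same diagram, and $s_i(\Phi^\bq)=\Phi^\bq$. If $\gamma\in\Phi^\bq$, then $\qt_{\alpha_i\gamma}=1$ by \eqref{eq:cartan}. Thus $N_i$ divides $k$, that is, $s_i(\gamma)\in\gamma+\Z\ua_i$. These are the axioms of a root system for the element $\ua_i$. Every element of $\Phi^\bq$ is brought to this form by reflections, so the axioms hold for all of them. Finally, distinct elements of $\Phi^\bq_+$ are not proportional.
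\end{proof}

We write $s_\alpha$ for the reflection of $\Phi^\bq$ in $\alpha\in\Phi^\bq$. Note that $\Phi^\bq_+$ is a positive system, and that each $s_i:\Phi^\bq\to\Phi^{\rho_i(\bq)}$ is an isomorphism of root systems.

\subsection{Pre-Nichols algebras and their reflections}\label{subsec:pre}
By a \emph{pre-Nichols algebra} of $\bq$ we mean a quotient $R$ of the braided Hopf algebra $T(V)$ by a graded Hopf ideal contained in $\bigoplus_{n\ge2}V^{\ot n}$.

Fix $i\in\I$. Let $\ku[x_i]\subseteq R$ be the subalgebra generated by $x_i$, and $\pi_i:R\to\ku[x_i]$ the Hopf algebra projection that kills the other $x_j$. Let $K\subseteq R$ be the subalgebra generated by the elements $y_{j,a}=(\ad_cx_i)^ax_j$, $j\ne i$, $a\ge0$. Induction on $a$ gives the well-known formula
\begin{align}\label{eq:coproduct}
\underline{\Delta}(y_{j,a})=y_{j,a}\ot1+\sum_{c=0}^a\binom{a}{c}_{q_{ii}}\prod_{s=c}^{a-1}(1-q_{ii}^s\qt_{ij})\;x_i^{a-c}\ot y_{j,c}.
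\end{align}
Hence $K\subseteq R^{\co\pi_i}$. Also $R=K\,\ku[x_i]$, because $K$ is stable under $\ad_cx_i$. As for any Hopf algebra with a projection, multiplication $R^{\co\pi_i}\ot\ku[x_i]\to R$ is bijective. Therefore
\begin{align}\label{eq:factor}
K&=R^{\co\pi_i}, & \cH_R&=\cH_K\,\cH_{\ku[x_i]}.
\end{align}

\begin{theorem}[{\cite[\S13.5]{HS2}}]\label{th:reflection}
Suppose that $x_i^{N_i}=0$ and $y_{j,1-c_{ij}}=0$ in $R$, for all $j\ne i$. Then $\rho_i(\bq)$ has a pre-Nichols algebra $R'$ with
\[
\cH_{R'}=\frac{1-t^{\ua_i}}{1-t^{\alpha_i}}\sum_\gamma(\dim K_\gamma)\,t^{s_i(\gamma)}.
\]
\end{theorem}

In the language of \cite{HS2}, the hypothesis says that $R$ is a Nichols system at $i$, and $R'$ is its $i$-th reflection; see also \cite[\S2.2]{W}. Explicitly, $R'=\Omega(K)\#\cB(\ku x_i^*)$, where $\Omega$ is the braided equivalence of \cite{HS1}. It is generated by $x_i^*$ and the $y_{j,-c_{ij}}$, with $x_i^*$ in degree $\alpha_i$ and $K_\gamma$ in degree $s_i(\gamma)$. For $R=\cB_\bq$ this is the construction behind (R3).

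\subsection{The distinguished pre-Nichols algebra and the Lie algebra}
All that we need to know about $\dpn$ is the following.

\begin{theorem}[{\cite[Theorem 11, Proposition 21, Theorem 29]{An}}]\label{th:angiono}
The pre-Nichols algebra $\dpn$ has root vectors $x_\beta$ of degree $\beta\in\Delta^\bq_+$ such that:
\begin{itemize}
\item[(i)] for a suitable order of $\Delta_+^\bq$, the ordered monomials $\prod_\beta x_\beta^{n_\beta}$, with $n_\beta\in\N_0$ and $n_\beta<N_\beta$ whenever $\beta\notin\fO$, form a basis;
\item[(ii)] $x_\beta^{N_\beta}y=q_{\beta\gamma}^{N_\beta}\,y\,x_\beta^{N_\beta}$ for $\beta\in\fO$ and $y\in\dpn$ of degree $\gamma$;
\item[(iii)] the $x_\beta^{N_\beta}$, $\beta\in\fO$, generate a braided Hopf subalgebra $Z_\bq$.
\end{itemize}
\end{theorem}

By (i) and (ii), $\dpn$ is a free $Z_\bq$-module on the monomials with all $n_\beta<N_\beta$. Their span has Hilbert series $\cH_{\cB_\bq}$.

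By \eqref{eq:cond}, the braiding of $Z_\bq$ is the flip, and $Z_\bq$ is a commutative polynomial algebra with one generator in each degree $\gamma\in\Phi_+^\bq$. So $\az$ is a connected cocommutative Hopf algebra, and $\az=\cU(\nq)$ by the Milnor--Moore theorem. Its space of primitive elements is dual to $Z_\bq^+/(Z_\bq^+)^2$, where $Z_\bq^+$ is the augmentation ideal. Thus $\nq$ has a basis
\begin{align}\label{eq:basis}
(\xi_\gamma)_{\gamma\in\Phi_+^\bq},\qquad\deg\xi_\gamma=\gamma.
\end{align}

\section{Hilbert series of pre-Nichols algebras}\label{sec:hilbert}

In a finite-dimensional $\mathfrak{sl}_2$-module, every vector of weight $-k\le0$ is obtained by lowering a vector of weight $k$. The next lemma is a substitute for this fact at a root of unity. It is close in spirit to Lusztig's higher order Serre relations \cite[Chapter 7]{L2}. We keep the notation $R$, $i$, $K$ of \S\ref{subsec:pre}.

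\begin{lemma}\label{lem:key}
Suppose that $x_i$ is not nilpotent in $R$ and that $y_{j,1-c_{ij}}=0$ for all $j\ne i$. If $K_\gamma\ne0$, then $K_{\gamma+r\alpha_i}\neq0$ for some integer $r\ge-h_i(\gamma)$.
\end{lemma}

\begin{proof}
Put $q=q_{ii}$. The powers of $x_i$ are linearly independent, so we can define linear maps $D_r:R\to R$, of degree $-r\alpha_i$, by
\[
(\pi_i\ot\id)\underline{\Delta}(w)=\sum_{r\ge0}x_i^r\ot D_r(w),\qquad D_r=0\quad\text{for }r<0.
\]
Let $j\ne i$ and $m=-c_{ij}$. By \eqref{eq:cij} we have $m<N_i$, and we may set
\[
u_a=y_{j,a}\Big/\prod_{s=0}^{a-1}(1-q^s\qt_{ij}),\qquad 0\le a\le m.
\]
By \eqref{eq:coproduct}, the algebra map $(\pi_i\ot\id)\underline{\Delta}$ sends $u_a$ to $\sum_c\binom ac_qx_i^{a-c}\ot u_c$. Hence, for $w\in K$ and $p\in\Z$,
\begin{align}\label{eq:leibniz}
D_{a+p}(u_aw)&=\sum_{c=0}^m\binom ac_qv_c, & \text{where }v_c&=(q^cq_{ji})^{c+p}\,u_c\,D_{c+p}(w).
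\end{align}
Here $\binom ac_q=0$ for $c>a$. The point is that $v_c$ does not depend on $a$. As $j$ varies the $u_a$ generate $K$, so \eqref{eq:leibniz} also shows that $D_r(K)\subseteq K$.

It suffices to prove that, for every $\gamma$, the space $K_\gamma$ equals its subspace
\[
I_\gamma=\sum_{r\ge-h_i(\gamma)}D_r(K_{\gamma+r\alpha_i}).
\]
We may assume $K_\gamma\ne0$. We use induction on the sum of the coordinates of $\gamma$ other than the $i$-th. If this sum is $0$, then $\gamma=0$, and $D_0=\id$ gives the claim. Otherwise $K_\gamma$ is the sum, over $j\neq i$ and $0\le b\le m$, of the spaces
\[
U_b=u_b\,K_{\gamma-\alpha_j-b\alpha_i}.
\]
We fix $j$ and show that $U_b\subseteq I_\gamma$ by descending induction on $b$.

Since $h_i(\alpha_j+b\alpha_i)=2b-m$, the first inductive hypothesis says that $U_b$ is spanned by the elements $u_bD_{b+p}(w)$ with
\[
w\in K_{\gamma-\alpha_j+p\alpha_i},\qquad p+m-b\ge-h_i(\gamma).
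\]
Fix such $p$ and $w$. For $m-b\le a\le m$ we have $a+p\geq -h_i(\gamma)$, so the left side of \eqref{eq:leibniz} lies in $I_\gamma$. For $c>b$ we have $v_c\in U_c\subseteq I_\gamma$, by the second inductive hypothesis. Therefore
\[
\sum_{c=0}^b\binom ac_qv_c\in I_\gamma,\qquad m-b\le a\le m.
\]
Now $\binom ac_q=\prod_{s=0}^{c-1}\frac{1-q^{a-s}}{1-q^{s+1}}$ is a polynomial of degree exactly $c$ in $q^a$, and the $b+1$ scalars $q^a$ are distinct, because $m<N_i$. So the matrix of this system is a Vandermonde matrix times a triangular one, both invertible. Hence $v_b\in I_\gamma$, as required.
\end{proof}

\begin{definition}
A subset $S\subseteq\Phi_+^\bq$ is \emph{realizable} for $\bq$ if some pre-Nichols algebra $R$ of $\bq$ has Hilbert series $\cH_R=\cH_{\cB_\bq}\prod_{\gamma\in S}(1-t^\gamma)^{-1}$.
\end{definition}

\begin{lemma}\label{lem:realizable}
Let $R$ realize $S$, and let $i\in\I$.
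\begin{itemize}
\item[(a)] If $\ua_i\in S$, then $x_i$ is not nilpotent in $R$. Otherwise $x_i^{N_i}=0$.
\item[(b)] $\displaystyle\cH_K=\prod_{\beta\in\Delta_+^\bq\setminus\{\alpha_i\}}\frac{1-t^{\ub}}{1-t^\beta}\ \prod_{\gamma\in S\setminus\{\ua_i\}}\frac1{1-t^\gamma}$.
\item[(c)] $y_{j,1-c_{ij}}=0$ in $R$ for all $j\ne i$.
\item[(d)] If $\ua_i\notin S$, then $s_i(S)$ is realizable for $\rho_i(\bq)$.
\end{itemize}
\end{lemma}

\begin{proof}
The series $\cH_{\ku[x_i]}$ is the part of $\cH_R$ supported on $\N_0\alpha_i$. By (R1) it equals $1/(1-t^{\alpha_i})$ if $\ua_i\in S$, and $(1-t^{\ua_i})/(1-t^{\alpha_i})$ otherwise. This gives (a), and (b) follows from \eqref{eq:factor}.

If $\gamma\in S\setminus\{\ua_i\}$, then the coordinates of $\gamma$ other than the $i$-th add up to at least $2$, since all $N_\beta\ge2$. So by (b), the dimension of $K_{\alpha_j+a\alpha_i}=\ku y_{j,a}$ is the same for $R$ as for $\cB_\bq$, which realizes $\emptyset$. Thus (c) follows from (R2).

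If $\ua_i\notin S$, then Theorem \ref{th:reflection} applies by (a) and (c). The algebra $R'$ realizes $s_i(S)$ by (b), (R1) and (R3).
\end{proof}

\begin{proposition}\label{prop:halfspace}
Let $S$ be realizable, $\alpha\in S$, and let $f$ be a linear form on $\R^\theta$ that is negative at $\alpha$ and positive on $S\setminus\{\alpha\}$. Then $f(s_\alpha(\beta))>0$ for all $\beta\in S\setminus\{\alpha\}$.
\end{proposition}

\begin{proof}
We argue for all $\bq$ at once, by induction on the number of elements of $\Delta_+^\bq$ at which $f$ is negative. As $f(\alpha)<0$, there is $i$ with $f(\alpha_i)<0$.

Suppose that $\alpha\ne\ua_i$. Then $\ua_i\notin S$, so $s_i(S)$ is realizable for $\rho_i(\bq)$. By (R3), the form $f\circ s_i$ is negative at one positive root fewer than $f$. The inductive hypothesis, applied to $s_i(S)$, $s_i(\alpha)$ and $f\circ s_i$, gives the claim, because $s_{s_i(\alpha)}(s_i(\beta))=s_i(s_\alpha(\beta))$.

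Suppose that $\alpha=\ua_i$, so that $s_\alpha(\beta)=s_i(\beta)$. Let $R$ realize $S$. In Lemma \ref{lem:realizable}(b), the first product is a polynomial with nonnegative coefficients and constant term $1$, and $f$ is positive at every $\gamma$ in the second. Consequently:
\begin{itemize}
\item $K_{n\beta}\ne0$ for all $n\ge1$;
\item only finitely many $\gamma$ satisfy both $K_\gamma\ne0$ and $f(\gamma)\le0$.
\end{itemize}
By Lemma \ref{lem:realizable}(a) and (c), Lemma \ref{lem:key} applies. It gives integers $r_n\ge-n\,h_i(\beta)$ such that $K$ is nonzero in degree $\gamma_n=n\beta+r_n\alpha_i$. These degrees are pairwise distinct, since $\beta\notin\R\alpha_i$. Hence, for some $n\geq1$,
\[
0<f(\gamma_n)\le nf(\beta)-n\,h_i(\beta)f(\alpha_i)=n\,f(s_i(\beta)).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{The Lie algebra}
We first relate subalgebras of $\nq$ to pre-Nichols algebras.

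\begin{lemma}\label{lem:subalgebra}
The set $S$ of degrees of a graded Lie subalgebra $\m\subseteq\nq$ is realizable.
\end{lemma}

\begin{proof}
Let $J\subseteq Z_\bq^+$ be the annihilator of the Hopf subalgebra $\cU(\m)\subseteq\az$. It is a graded Hopf ideal of $Z_\bq$. By \eqref{eq:basis} and the PBW theorem,
\[
\cH_{Z_\bq/J}=\cH_{\cU(\m)}=\prod_{\gamma\in S}(1-t^\gamma)^{-1}.
\]
By Theorem \ref{th:angiono}(ii) and (iii), $\dpn J=J\dpn$ is a graded Hopf ideal of $\dpn$, and it lies in total degree $\ge2$. So $R=\dpn/\dpn J$ is a pre-Nichols algebra. The freeness of $\dpn$ over $Z_\bq$ gives $\cH_R=\cH_{\cB_\bq}\cH_{Z_\bq/J}$.
\end{proof}

\begin{proposition}\label{prop:bracket}
Let $\alpha,\beta\in\Phi_+^\bq$ satisfy $s_\alpha(\beta)=\beta+k\alpha$ with $k>0$. Then $(\ad\xi_\alpha)^k\xi_\beta\neq0$.
\end{proposition}

\begin{proof}
As $\alpha$ and $\beta$ are linearly independent, there is a linear form $f$ with $f(\alpha)=-1$ and $f(\beta)=k$. Let $\m'$ be the Lie subalgebra generated by the elements $(\ad\xi_\alpha)^r\xi_\beta$, $0\le r<k$. Then $f$ is positive at every degree of $\m'$.

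If $(\ad\xi_\alpha)^k\xi_\beta=0$, then $\ad\xi_\alpha$ preserves $\m'$, so $\ku\xi_\alpha\oplus\m'$ is a graded subalgebra. By Lemma \ref{lem:subalgebra} and Proposition \ref{prop:halfspace}, $f(s_\alpha(\beta))>0$. But $f(\beta+k\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\,\textup{(a)}]
By Lemma \ref{lem:roots}, $\Phi^\bq$ is a reduced root system. Let $\Pi\subseteq\Phi_+^\bq$ be its set of simple roots. Every $\gamma\in\Phi^\bq_+\setminus\Pi$ can be written as $\gamma=s_\alpha(\beta)=\beta+k\alpha$ with $\alpha\in\Pi$, $\beta\in\Phi_+^\bq$ and $k>0$. By Proposition \ref{prop:bracket} and \eqref{eq:basis}, $\xi_\gamma$ is a multiple of $(\ad\xi_\alpha)^k\xi_\beta$. By induction on the height, the $\xi_\alpha$ with $\alpha\in\Pi$ generate $\nq$.

If $\alpha\ne\beta$ are in $\Pi$ and $s_\alpha(\beta)=\beta+k\alpha$, then $\beta+(k+1)\alpha\notin\Phi^\bq$, so $(\ad\xi_\alpha)^{k+1}\xi_\beta=0$. These Serre relations are defining relations of $\g^+$ \cite[Theorem 9.11]{K}. We obtain a surjection $\g^+\to\nq$, which is bijective because both sides have dimension $|\Phi^\bq_+|$.
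\end{proof}

\subsection{The type in rank 2}
For part (b) it remains to identify $\Phi^\bq$ when $\theta=2$. Write a diagram as a triple $(q_{11},\qt_{12},q_{22})$. A vertex is Cartan exactly when the order of the edge label divides the order of the vertex label. For fixed parameters, and up to renumbering the vertices, the diagrams of a row of Table \ref{tab:main} form one orbit under reflections \cite{H2}. So it is enough to take for $\bq$ the leftmost diagram of each chain, with vertex $1$ on the left.

\medskip\noindent\textbf{Rows 6, 7.}
No diagram of these rows has a Cartan vertex. Hence $\Phi^\bq=\emptyset$.

\medskip\noindent\textbf{Rows 1, 3, 10.}
Both vertices are Cartan, so $\Pi=\{\ua_1,\ua_2\}$. The Cartan integers of $\Phi^\bq$ are $c_{12}N_2/N_1$ and $c_{21}N_1/N_2$. Their product $c_{12}c_{21}$ is $1$, $2$, $3$ respectively, which gives $A_2$, $B_2$, $G_2$.

\medskip\noindent\textbf{The remaining rows.}
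Here vertex $1$ is Cartan, and we look for the positive Cartan root closest to $\alpha_2$. Put $\beta_0=-\alpha_1$ and $\beta_1=\alpha_2$. Suppose that a sequence of reflections and renumberings takes the basis $(-\beta_{n-1},\beta_n)$ to $(\alpha_1,\alpha_2)$, with resulting diagram $(a,e,b)$. If $\beta_n$ is not Cartan, then the Cartan entry at the second vertex is $-m_n$, where $m_n=\ord b-1$. Reflecting there and exchanging the vertices, we reach the basis $(-\beta_n,\beta_{n+1})$, where
\begin{align}\label{eq:walk}
\beta_{n+1}&=m_n\beta_n-\beta_{n-1}, & &\text{with diagram }(b,\ b^2e^{-1},\ ab\,e^{m_n}).
\end{align}
We stop at the first Cartan root $\beta=\beta_n$ with $n\ge1$. The chains of Table \ref{tab:main}, read from left to right, are exactly the diagrams produced by \eqref{eq:walk}.

The coordinates of a root in the basis $(-\beta_{n-1},\beta_n)$ never have opposite signs, so no root lies strictly between $\beta_{n-1}$ and $\beta_n$. Moreover $\det(\beta_{n-1},\beta_n)$ is independent of $n$. Thus $\beta_1,\beta_2,\dots$ are the consecutive positive roots, going from $\alpha_2$ towards $\alpha_1$. It follows that $\fO$ lies in the cone spanned by $\alpha_1$ and $\beta$, and so $\Pi=\{\ua_1,\ub\}$. The numbers $m_n$ are read from the inner vertices of the chain, and we get:

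\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l|c|c}
Row & $m_1,m_2,\dots$ & $\beta$ & $c_{12}$ & $h_1(\beta)$\\
\hline\hline
2 & $1,1$ & $\alpha_1$ & $-1$ & $2$\\
8 & $1,2,2,1$ & $\alpha_1$ & $-3$ & $2$\\
\hline
4 & $1$ & $\alpha_1+\alpha_2$ & $-2$ & $0$\\
5 & $2$ & $\alpha_1+2\alpha_2$ & $-1$ & $0$\\
9 & $2,1$ & $\alpha_1+\alpha_2$ & $-2$ & $0$\\
11 & $3,1$ & $\alpha_1+2\alpha_2$ & $-1$ & $0$\\
12 & $3,2,1$ & $\alpha_1+2\alpha_2$ & $-1$ & $0$\\
14 & $1,4,1$ & $3\alpha_1+2\alpha_2$ & $-3$ & $0$\\
15 & $2,1,4$ & $3\alpha_1+2\alpha_2$ & $-3$ & $0$\\
\hline
13 & $1$ & $\alpha_1+\alpha_2$ & $-3$ & $-1$\\
16 & $1$ & $\alpha_1+\alpha_2$ & $-5$ & $-3$
\end{tabular}
\end{center}

In Rows 2 and 8 there is only one simple root, so the type is $A_1$. In the others,
\[
s_1(\ub)=\ub+k\,\ua_1,\qquad k=-h_1(\beta)N_\beta/N_1,
\]
where $N_1$ and $N_\beta$ are the orders of the labels at the two ends of the chain. When $h_1(\beta)=0$ the type is $A_1\oplus A_1$. In Row 13 we have $N_1=5$ and $N_\beta=10$, so $k=2$ and the type is $B_2$. In Row 16 we have $N_1=N_\beta=14$, so $k=3$ and the type is $G_2$. This proves part (b). \qed

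\begin{thebibliography}{AAR2}

\bibitem[AAR1]{AAR1} N. Andruskiewitsch, I. Angiono and F. Rossi Bertone, \emph{A finite-dimensional Lie algebra arising from a Nichols algebra of diagonal type (rank 2)}, Bull. Belg. Math. Soc. Simon Stevin \textbf{24} (2017); arXiv:1603.09387.

\bibitem[AAR2]{AAR2} N. Andruskiewitsch, I. Angiono and F. Rossi Bertone, \emph{Lie algebras arising from Nichols algebras of diagonal type}, Int. Math. Res. Not. IMRN (2023); arXiv:1911.06586.

\bibitem[AAY]{AAY} N. Andruskiewitsch, I. Angiono and M. Yakimov, \emph{Poisson orders on large quantum groups}, Adv. Math. \textbf{428} (2023); arXiv:2008.11025.

\bibitem[An]{An} I. Angiono, \emph{Distinguished pre-Nichols algebras}, Transform. Groups \textbf{21} (2016), 1--33.

\bibitem[AC]{AC} I. Angiono and E. Campagnolo, \emph{Posets of finite GK-dimensional graded pre-Nichols algebras of diagonal type}, arXiv:2403.18465.

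\bibitem[AV]{AV} I. Angiono and C. Vay, \emph{Super quantum groups of divided powers \`a la Lusztig}, arXiv:2611.26505.

\bibitem[CH]{CH} M. Cuntz and I. Heckenberger, \emph{Weyl groupoids with at most three objects}, J. Pure Appl. Algebra \textbf{213} (2009), 1112--1128.

\bibitem[H1]{H1} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. \textbf{164} (2006), 175--188.

\bibitem[H2]{H2} I. Heckenberger, \emph{Classification of arithmetic root systems}, Adv. Math. \textbf{220} (2009), 59--124.

\bibitem[HS1]{HS1} I. Heckenberger and H.-J. Schneider, \emph{Yetter--Drinfeld modules over bosonizations of dually paired Hopf algebras}, Adv. Math. \textbf{244} (2013), 354--394.

\bibitem[HS2]{HS2} I. Heckenberger and H.-J. Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr. \textbf{247}, Amer. Math. Soc., 2020.

\bibitem[K]{K} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

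\bibitem[Le]{Le} S. Lentner, \emph{A Frobenius homomorphism for Lusztig's quantum groups for arbitrary roots of unity}, Commun. Contemp. Math. \textbf{18} (2016).

\bibitem[L1]{L1} G. Lusztig, \emph{Quantum groups at roots of 1}, Geom. Dedicata \textbf{35} (1990), 89--113.

\bibitem[L2]{L2} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[W]{W} K. Wolf, \emph{Yetter--Drinfeld modules over Nichols systems and their reflections}, arXiv:2112.12479.

\end{thebibliography}

\end{document}
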